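\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}\def\Ha{{\mathbb H}}
\def\B{{\mathfrak B}}\def\Pq{{\mathfrak P}}\def\wh{\widehat}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\di}{div}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Embeddings of 4-manifolds in arbitrary 7-manifolds. Classification up to isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All manifolds and embeddings are smooth. Let $N$ be a closed 4-manifold and $M$ a closed connected 7-manifold, with no assumptions on orientability, fundamental groups or homology. We give {\it an isotopy classification of embeddings $N\to M$}. The complete invariant is built from a map of $M$ to the union $Z$ of the normal disc bundle and the 2-type of the exterior. It can be replaced by a map to the 4-type of $Z$ together with a twisted spin bordism class. We determine which values occur.

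We evaluate the answer algebraically when $M$ is simply-connected and spin with $H^3(M)=0$, and $N$ is connected and orientable with torsion free $H_1$. The case $M=S^7$, modulo knots, is due to Crowley and Skopenkov. The proof uses ambient surgery on $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Earlier work is recalled in \S\ref{s:kno}, the results are stated in \S\ref{s:main}, and the method and its sources are discussed in \S\ref{s:app}.

\subsection{The Knotting Problem in dimensions 4 and 7}\label{s:kno}

Write $E(N,M)$ for the set of isotopy classes of embeddings of a closed 4-manifold $N$ into a closed connected 7-manifold $M$. These dimensions lie outside the metastable range. The following is known for $M=S^7$ and $N$ connected and orientable.

$\bullet$ Haefliger proved that $E(S^4,S^7)\cong\Z_{12}$ \cite{Ha66}.

$\bullet$ For $H_1(N)=0$, embeddings were classified modulo knots in \cite{BH70} and up to isotopy in \cite{CS11}.

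$\bullet$ For torsion free $H_1(N)$, Crowley and Skopenkov classified embeddings modulo knots by invariants $\varkappa,\lambda,\beta$ \cite[Theorem 1.3]{I}. In \cite{II} they found the action of knots, up to an indeterminacy.

The method of \cite{CS11,I,II} produces a diffeomorphism between exteriors. In $S^7$ this yields an isotopy. In another manifold $M$ it yields only a self-diffeomorphism of $M$ carrying one embedding to the other.

Two general theories apply to every $M$. Poincar\'e embeddings \cite[\S11]{Wa70} require the whole homotopy type of the exterior. Embedding calculus \cite{GW99} requires here the configuration spaces of up to four points; see \cite{FTW} for its rational evaluation in Euclidean space. For embedded spheres see also \cite{Hb86}. We know of no earlier classification of the kind given in \cite{I} for general ambient 7-manifolds.

\subsection{Main results}\label{s:main}

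For a connected space $K$ let $K[k]$ be its {\it $k$-type}, obtained by killing the homotopy groups above degree $k$. A map is {\it $k$-connected} if its relative homotopy vanishes in degrees $\le k$.

\smallskip
{\bf Definition of $P$, $w$-structures and $\Omega_k$.}
Let $P:=M[2]$. The tangent map $M\to BO\to BO[2]$ has an essentially unique extension $w\colon P\to BO[2]$. For a vector bundle whose base maps to $P$, a {\it $w$-structure} is a homotopy between the two resulting maps to $BO[2]$. The bundle $TM$ has a tautological one. For a space or pair over $P$, let $\Omega_k$ be the bordism group of singular $k$-manifolds with a tangential $w$-structure. If $M$ is spin, this is spin bordism. A map `over $P$' comes with a homotopy making the triangle commute.

\smallskip
{\bf Definition of a model and of a formal embedding.}
A {\it model} $\xi$ consists of

$\bullet$ a rank 3 vector bundle $\nu$ over $N$, with disc bundle $D$ and sphere bundle $S$;

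$\bullet$ a connected space $B$ with $\pi_i(B)=0$ for $i>2$, and a map $Y\colon S\to B$, which we make an inclusion using the mapping cylinder;

$\bullet$ a 3-connected map from $Z:=D\cup_SB$ to $P$, and a $w$-structure on $TD$.

A {\it formal embedding} is a model together with

$\bullet$ a 3-connected map $s\colon M\to Z$ over $P$, transverse to $N\subset D$;

$\bullet$ a bordism $X\to N$ from $s^{-1}N\to N$ to the identity of $N$, with a $w$-structure on $TX\oplus\nu$ extending those given at the ends.

A {\it homotopy} between such objects is the same data for $N\times I$ and $M\times I$, with prescribed ends, such that $B_0,B_1\to B$ are homotopy equivalences. Replacing $I$ by simplices gives spaces of such objects. We write $\Aut$ for their fundamental groups.

An embedding $f$ with tubular neighbourhood $D$ and exterior $C$ defines a formal embedding $\Phi(f)$. Here $B=C[2]$, the map $s\colon D\cup C\to D\cup B$ is the inclusion, and $X$ is a product.

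\begin{Theorem}\label{t:hom}
For every closed 4-manifold $N$ and closed connected 7-manifold $M$, the map $\Phi$ is a 1--1 correspondence between $E(N,M)$ and the set of homotopy classes of formal embeddings.
\end{Theorem}

{\bf Definition of the primary invariant and of $T(\xi,u)$.}
Let $\wh Z:=Z[4]$. A {\it primary datum} is a model $\xi$ with a 3-connected map $u\colon M\to\wh Z$ over $P$. The {\it primary invariant} of $f$ is the homotopy class of the primary datum underlying $\Phi(f)$. Let $T(\xi,u)$ be the set of bordisms over the pair $(\wh Z,B)$ from $(M,u)$ to $(D,S)$, up to bordism fixed on these two ends. An embedding supplies such a bordism, namely $M\times I$.

\begin{Theorem}\label{t:bor}
Let $N$ and $M$ be as in Theorem \ref{t:hom}.

(a) A primary datum $(\xi,u)$ is realized by an embedding if and only if $[M,u]=[D,S]$ in $\Omega_7(\wh Z,B)$.

(b) In this case $\Omega_8(\wh Z,B)$ acts freely and transitively on $T(\xi,u)$, and the isotopy classes with this primary invariant are in 1--1 correspondence with $T(\xi,u)/\Aut(\xi,u)$.
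\end{Theorem}

We now turn to algebraic answers.

\smallskip
{\bf Definition of $Q(A)$ and $\chi$.}
For an abelian group $A$ let $\gamma\colon A\to\Gamma A$ be Whitehead's universal quadratic map, and put $[a,b]:=\gamma(a+b)-\gamma(a)-\gamma(b)$. There is a homomorphism $\Gamma A\to A/2A$ taking $\gamma(a)$ to $a$. Let
$$Q(A):=\{(g,a)\in\Gamma A\oplus A\ :\ g\text{ and }a\text{ have the same image in }A/2A\},\qquad\langle a\rangle:=(\gamma(a),a).$$
Write $p=p_1/2$ for the spin characteristic class and $\Pq$ for the Pontryagin square. For a closed spin 8-manifold $V$ and $u\in H^4(V;A)$ put $\chi(V,u):=(\Pq u,\ p\cup u)[V]$. This lies in $Q(A)$ by the Wu formula.

\smallskip
{\bf Definition of an admissible pair and of $A$, $G$, $U$.}
Assume that $M$ is simply-connected and spin with $H:=H_2(M)$ torsion free, and that $N$ is connected and oriented with $H_1:=H_1(N)$ torsion free. Let $\Pi:=\Z e\oplus H$. Fix a basis $(a_k)$ of $H_1$, with dual basis $(y_k)$ of $H^1(N)$.

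A pair $z\in H^2(N;H)$, $\varkappa\in H^2(N)$ is {\it admissible} if
$$\varkappa\equiv w_2(N)\bmod2,\quad\varkappa^2=\sigma(N),\quad\varkappa\cup\varphi z=\varphi z\cup\psi z=0\quad\text{for all }\varphi,\psi\in\Hom(H,\Z),$$
where $\sigma$ is the signature. The pairs $(z,\varkappa)$ and $(z,\varkappa+2\varphi z)$ are {\it equivalent}. Put
$$A:=H_1\oplus\frac{\Gamma\Pi}{\{\varkappa(c)\gamma(e)+[e,z(c)]\ :\ c\in H_2(N)\}}.$$
We regard $y_k$ as a homomorphism $A\to\Z$ vanishing on the second summand. Let $\pr\colon A\to\Gamma H$ be induced by killing $H_1$ and $e$. Put $A_0:=\ker\pr$ and $Q_0:=\ker Q(\pr)$. Let $G$ be the image of $Q_0$ in the quotient of $Q(A)$ by the following elements, where $v,v',v_i\in\Pi$ and $a\in H_1$:

(r1) $\big([[v_1,v_2],[v_3,v_4]]+[[v_1,v_3],[v_2,v_4]]+[[v_1,v_4],[v_2,v_3]],\ 0\big)$;

(r2) $\big([\gamma(v),[v,v']],\ 2[v,v']\big)$;\qquad (r3) $2\langle\gamma(v)\rangle$;

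(r4) $\langle\gamma(e)\rangle$;\qquad (r5) $\big([\gamma(e),a],\ 2a\big)$.

Choose a spin null-bordism $W$ of $M$ over $P=K(H,2)$ such that $H^4(W)\to H^4(M)$ is onto; one exists by \S\ref{s:expl}. Let $U$ be the set of $u\in H^4(W;A)$ such that $\pr u$ is the Pontryagin square of the class of $W\to K(H,2)$.

\begin{Theorem}\label{t:alg}
Let $M$ be a closed simply-connected spin 7-manifold with torsion free $H_2$, and $N$ a closed connected oriented 4-manifold with torsion free $H_1$. Choose one admissible pair in each equivalence class. The isotopy classes of embeddings $f$ with $f_*[N]=0$ are in 1--1 correspondence with the disjoint union, over these pairs, of the quotients of $U\times G$ by the following moves.

(1) $(u,g)\sim\big(u+x|_W,\ g+([u,x]+\Pq x,\ p\cup x)[W,M]\big)$ for $x\in H^4(W,M;A_0)$. Here $[u,x]$ is the cup product for the pairing $[\ ,\ ]$.

(2) $(u,g)\sim(\alpha_\varphi u,\alpha_\varphi g)$ for $\varphi\in\Hom(H,\Z)$ with $\varphi z=0$. Here $\alpha_\varphi\colon A\to A$ fixes $H_1$ and is induced by $e\mapsto e$, $h\mapsto h+\varphi(h)e$ for $h\in H$.

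(3) $(u,g)\sim(\tau_{k,v}u,\ \tau_{k,v}g+c_{k,v})$ for all $k$ and $v\in\Pi$. Here $\tau_{k,v}(a)=a+y_k(a)[e,v]$, and $c_{k,v}$ is defined in \S\ref{s:expl} in terms of $N,z,\varkappa$.

If $H^3(M)=0$, this describes the whole of $E(N,M)$.
\end{Theorem}

The last sentence covers $S^2\times S^5$, the Aloff--Wallach and Eschenburg spaces, and all 2-connected rational homology spheres. For $z=0$, in particular for 2-connected $M$,
$$c_{k,v}=\sum_{l>k}(\varkappa y_ky_l)[N]\cdot\big([a_l,[e,v]],0\big).$$

\begin{Corollary}\label{c:sph}
(a) Let $M$ be 2-connected. The null-homologous elements of $E(S^4,M)$ fall into subsets indexed by $u\in H^4(M)$, of cardinality $\frac12\gcd(24,\di(2u-p(M)))$. Here $\di$ is divisibility modulo torsion. In particular, $|E(S^4,M)|=12|H^4(M)|$ if $H^4(M)$ is finite.

(b) Let $M$ be oriented and aspherical, with fundamental group $\pi$. Divide $Q(\Gamma\Z[\pi])$ by (r1)--(r3) for $\Pi=\Z[\pi]$ and by $\langle\gamma(g)\rangle$, $g\in\pi$, and take coinvariants under left translations. Then $E(S^4,M)$ is the set of orbits of right translations on this group.
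\end{Corollary}

\begin{Remark}
(a) Let $M=S^7$ and $d=\di\varkappa$. Then $U$ is a point and $A=H_1\oplus\Z_d$. The group $G$ has a filtration whose quotients are a cyclic group of order $\gcd(d,24)/\gcd(d,2)$, the group $H_1/dH_1$, and the group $\Gamma H_1$ of symmetric forms on $H^1(N)$. They play the roles of the knots, $\beta$ and $\lambda$. Factoring out the first and applying move (3) gives the enumeration of \cite[Theorem 1.3]{I}.

(b) Theorems \ref{t:hom} and \ref{t:bor} hold without restrictions. We evaluate the bordism groups and the action of $\Aut$ only in the cases of Theorem \ref{t:alg} and Corollary \ref{c:sph}.
\end{Remark}

\subsection{The approach}\label{s:app}

We keep $M$ fixed and modify the submanifold $s^{-1}N$ by homotopies of $s$. Only handles of index at most 3 are needed, both for $N$ and for $N\times I$. This is why the 2-type of the exterior suffices. Self-diffeomorphisms of $M$ do not enter.

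Ambient surgery on the preimage of a zero section goes back to Haefliger, Levine \cite{Le65} and Browder \cite{Br68}. There $B$ is a point and $Z$ is a Thom space; see also \cite{Kl}. Our $Z$ is an analogue of the spaces used by Orr for classical links \cite{Or89}. Using the 2-type of the exterior follows \cite{CS11,I}. The numbers $\chi$ are of Kreck--Stolz type \cite{KS91}, and Kreck \cite{Kr18} used bordism of $K(\Z^n,2)\times K(\Z^m,4)$ to classify closed 7-manifolds.

\smallskip
{\bf Plan of the paper.}
In \S2 we deduce all results from a list of lemmas. The homotopy-theoretic lemmas are proved in \S3 and the geometric one in \S4. Section 4 is independent of \S3.

\section{Definitions and proofs modulo lemmas}

\subsection{Notation and known results}

A map of a manifold to $Z$ is {\it split along} a submanifold $N'$ if the preimage of $D$ is a tubular neighbourhood of $N'$, on which the map is a bundle map. A map transverse to $N$ can be made split.

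For a space or pair $K$ over $P$, let $\B(K)$ be $\Omega^{\infty+7}$ of its bordism spectrum, so that $\pi_i\B(K)=\Omega_{7+i}(K)$. By the Pontryagin--Thom construction, 7-manifolds give points of $\B(K)$ and bordisms give paths. In particular, $\B(Z,B)\simeq\B(D,S)$ is the bordism space of 4-manifolds $N'\to N$ with a $w$-structure on $TN'\oplus\nu$.

We use surgery below the middle dimension \cite[\S1]{Wa70} and the following theorems.

(W) \cite[Theorem 3]{Wa71} Suppose that a compact $d$-dimensional cobordism, a product on the boundary, is $r$-connected relative to one end, with $r\le d-4$. Then it is built on that end from handles of index greater than $r$.

(H) \cite{Hu70} Concordant embeddings of a closed manifold in codimension at least 3 are isotopic.

(PD) \cite[\S6]{KW07} Let $K\to M$ be a fibration with fibre $F$. The space of sections of the associated fibration with fibre $\Omega^\infty(MSpin\wedge F_+)$ is equivalent to $\B(K)$, naturally in $K$. A section $M\to K$ goes to the point which it represents.

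\subsection{Proof of Theorem \ref{t:hom} assuming a lemma}

\begin{Lemma}[Ambient Surgery; proved in \S4]\label{l:amb}
Let $(\overline N,\overline M)$ be $(N,M)$ or $(N\times I,M\times I)$. Take a model for $\overline N$ and a 3-connected split map $s\colon\overline M\to Z$ over $P$. Let $X\to\overline N$ be a bordism relative to the boundary from $s^{-1}\overline N$ to the identity of $\overline N$, with a $w$-structure on $TX\oplus\nu$ extending the given ones. Then, after surgeries in its interior, $X$ with all its structure is the preimage of $\overline N$ under a split homotopy of $s$ fixed on $\partial\overline M$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{t:hom}: surjectivity]
By Lemma \ref{l:amb}, any formal embedding is homotopic, with $\xi$ fixed, to one in which $s$ is split along a copy $f(N)$ of $N$ and $X$ is a product. Thus $s$ identifies a tubular neighbourhood of $f(N)$ with $D$, preserving $w$-structures.

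Let $C$ be the exterior. Since the codimension is 3, the map $C\to B$ is an isomorphism on $\pi_1$. By excision $H_*(B,C)=H_*(Z,M)$ for all local coefficients. Hence $C\to B$ is 3-connected, so it is the 2-type of $C$. Finally, $Z\to P$ is the essentially unique extension of $M\to P$. So the formal embedding is $\Phi(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hom}: injectivity]
A homotopy from $\Phi(f_0)$ to $\Phi(f_1)$ provides the data of Lemma \ref{l:amb} for $(N\times I,M\times I)$. The lemma gives a map split along a copy of $N\times I$ whose ends are $f_0$ and $f_1$. This is a concordance, and (H) applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:bor} assuming a lemma}

\begin{Lemma}[Lifting; proved in \S\ref{s:lift}]\label{l:lift}
For a primary datum $(\xi,u)$ let $\Lambda$ be the space of homotopy lifts of $u$ to $Z$. Then the natural map from $\Lambda$ to the homotopy fibre of $\B(Z)\to\B(\wh Z)$ over $(M,u)$ is 1-connected.
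\end{Lemma}

\begin{proof}[Proof of Theorem \ref{t:bor}]
Consider the forgetful map from the space of formal embeddings to the space of primary data. Its homotopy fibre over $(\xi,u)$ is the homotopy fibre of $\Lambda\to\B(Z,B)$ over $(D,S)$. By Lemma \ref{l:lift}, this has the same components as the homotopy fibre of
$$\B(Z)\to\B(\wh Z)\times\B(Z,B)\quad\text{over}\quad\big((M,u),(D,S)\big).$$
The space $\B(Z)$ is the homotopy pullback of $\B(\wh Z)\to\B(\wh Z,B)\leftarrow\B(Z,B)$. So the last fibre is the space of paths from $(M,u)$ to $(D,S)$ in $\B(\wh Z,B)$. Its set of components is $T(\xi,u)$. This set is non-empty exactly under the condition in (a), and is then a torsor under $\pi_1\B(\wh Z,B)=\Omega_8(\wh Z,B)$. Now apply Theorem \ref{t:hom} and the homotopy sequence of the forgetful map.
\end{proof}

\subsection{Definition of $c_{k,v}$ and proof of Theorem \ref{t:alg} assuming lemmas}\label{s:expl}

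In this subsection $\Omega_*$ is spin bordism. For a manifold over $K(\Pi,2)$, we compute $\chi$ using the canonical class with coefficients in $H_4(K(\Pi,2))=\Gamma\Pi$. In this group $\gamma(v)$ is represented by $\C P^2$ and $[v,v']$ by $S^2\times S^2$.

\begin{Lemma}[Bordism groups; proved in \S\ref{s:bord}]\label{l:bord}
(a) Let $\Pi$ be free abelian and $K=K(\Pi,2)$. Then $\Omega_5(K)=\Omega_7(K)=0$, the group $\Omega_6(K)$ is torsion free, and $\chi\,\Omega_8(K)\subset Q(\Gamma\Pi)$ is generated by (r1)--(r3).

(b) For every abelian group $A$, the reduced group $\widetilde\Omega_j(K(A,4))$ vanishes for $j=5,6,7$, and $\chi\colon\widetilde\Omega_8(K(A,4))\to Q(A)$ is an isomorphism.
\end{Lemma}

Now let $N,M$ be as in Theorem \ref{t:alg}. By (b), for any abelian group $A_0$ we have $\widetilde\Omega_j(P\wedge K(A_0,4))=\widetilde H_{j-4}(P;A_0)$ for $j\le8$. Hence the stable splitting of a product gives
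\begin{equation}\label{e:prod}
\Omega_7(P\times K(A_0,4))=0,\qquad\Omega_8(P\times K(A_0,4))=\Omega_8(P)\oplus Q(A_0)\oplus(\Gamma H\otimes A_0).
\end{equation}
Applying the first equality to a finite set of generators of $H^4(M)$ shows that $W$ exists.

Boundaries are oriented with the outward normal first. We orient $\nu$ so that $D$ and $S$ are locally oriented as $N\times D^3$ and $N\times S^2$. Let $H'\subset H$ be the smallest direct summand containing $z(H_2(N))$. Put $\Pi':=\Z e\oplus H'$, with a basis $e_0=e,e_1,\dots,e_m$, where $e_1,\dots,e_m\in H'$.

\begin{Lemma}[Models; proved in \S\ref{s:mod}]\label{l:mod}
(a) The models of null-homologous embeddings correspond, up to homotopy, to the equivalence classes of admissible pairs. The model of $(z,\varkappa)$ has $B=K(\Pi,2)$, and $S$ is the projectivization of a complex plane bundle $\mathcal E$ with $c_1=\varkappa$. The map $Y$ takes values in $K(\Pi',2)$ and equals $\sum_jY_je_j=Y_0e+z$. The fibre integrals of $Y_0$ and $Y_0^2$ are $1$ and $\varkappa$.

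(b) Trivialize this model over circles $J_k$ representing $a_k$. Then $H_4(Z)=A$, with $a_k$ represented by $J_k\times D^3\cup D^2\times S^2$. Moreover $\wh Z\simeq P\times K(A_0,4)$, and $\chi$ identifies $\Omega_8(\wh Z,B)$ with the image of $Q_0$ in $Q(A)/(\mathrm{r1},\mathrm{r2},\mathrm{r3})$.

(c) The group $\Aut(\xi)$ is generated by the following loops:

$\bullet$ {\it twists}, given by automorphisms of $\mathcal E$ of determinant 1;

$\bullet$ loops $\alpha_\varphi$, given by the automorphisms of $B$ in move (2);

$\bullet$ loops $\tau_{k,v}$, which add to $Y$ the loop of maps $N\to B$ with class $\pm y_k\otimes v\in H^1(N;\Pi)$.
\end{Lemma}

{\bf Definition of $c_{k,v}$.}
Take a hypersurface $\Sigma_k\subset N$ dual to $y_k$. Orient it so that its coorientation followed by its orientation gives the orientation of $N$. Orient $S_k:=S|_{\Sigma_k}$ as $\Sigma_k\times S^2$. By Lemma \ref{l:bord}.a it has a spin null-bordism $X_k$ over $K(\Pi',2)$.

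For $j\ge1$ the boundary of $Y_j\cap[X_k]$ is the sphere bundle over a curve in $\Sigma_k$. Capping it off by the disc bundle gives a class $x_{kj}\in H_4(Z)=A$. Let $n_{kj}$ be the relative number $(p\cup Y_j)[X_k,S_k]$ for a stable framing of $D|_{\Sigma_k}$ compatible with the spin structure. Put
$$x_{k0}:=\sum_{l>k}(\varkappa y_ky_l)[N]\,a_l,\qquad n_{k0}:=0,\qquad c_{k,v}:=\sum_{j=0}^m\big([x_{kj},[e_j,v]],\ n_{kj}[e_j,v]\big).$$
We shall see that $n_{kj}$ is even and independent of the framing, and that $c_{k,v}$ represents an element of $G$.

\smallskip
Let $T_0(\xi)$ be the set of bordism classes of null-bordisms of $(D,S)$ over $(\wh Z,B)$. It is a torsor under $\Omega_8(\wh Z,B)$, and depends on $M$ only through $H$.

\begin{Lemma}[Action; proved in \S\S\ref{s:tw}, \ref{s:h1}]\label{l:act}
(a) Twists act trivially on $\wh Z$. They act on $T_0(\xi)$ as the group of translations generated by (r4) and (r5). So the quotient by twists is a $G$-torsor.

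(b) The loops $\alpha_\varphi$ and $\tau_{k,v}$ induce the automorphisms of $A$ with the same names. For a suitable origin of the $G$-torsor they act by $g\mapsto\alpha_\varphi g$ and $g\mapsto\tau_{k,v}g+c_{k,v}$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{t:alg}]
By Theorem \ref{t:bor}, the embeddings with model $\xi$ correspond to the $\Aut(\xi)$-orbits of homotopy classes of pairs consisting of a map $u\colon M\to\wh Z$ over $P$ and an element of $T(\xi,u)$. Every map over $P$ is 3-connected here, because $\pi_3(\wh Z)=0$.

The set $U$ consists of the homotopy classes of maps $W\to\wh Z$ over $P$. Since $H^5(M)\cong H$ is torsion free, $H^4(M;A_0)=H^4(M)\otimes A_0$. So every map $M\to\wh Z$ over $P$ extends to $W$. Therefore every pair as above has the form $(u|_M,\ t-(W,u))$ with $u\in U$ and $t\in T_0(\xi)$.

A homotopy from $u|_M$ to $u'|_M$ defines a difference class $x\in H^4(W,M;A_0)$ with $u'=u+x|_W$, and all such $x$ occur. The closed manifold $(W,u')\cup-(W,u)$ is the double of $W$, carrying the sum of $x$ and the double of $u$. The double of $(W,u)$ bounds. So the value of $\chi$ on this closed manifold is $([u,x]+\Pq x,\ p\cup x)[W,M]$. Hence two elements of $U\times T_0(\xi)$ give homotopic pairs exactly when they differ by move (1).

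The group $\Aut(\xi)$ acts diagonally on $U\times T_0(\xi)$, so Lemmas \ref{l:mod} and \ref{l:act} give the correspondence. The last assertion holds because $H_4(M)\cong H^3(M)$.
\end{proof}

\subsection{Proof of Corollary \ref{c:sph}}

(a) Here $A=\Z$, and $(g,a)\mapsto g-a$ identifies $G$ with $2\Z/24\Z$. Only move (1) occurs. Its orbits on $U=H^4(W)$ correspond to the elements $u\in H^4(M)$. A stabilizer consists of the coboundaries of classes $x\in H^3(M)$, and these translate $G$ by $\pm((2u-p(M))\cup x)[M]$.

\smallskip
(b) Here $P=M$. For any embedding, $B\to M$ has fibre $K=K(\Z[\pi],2)$, and the meridian generates $\Z[\pi]$. The fibre of $\wh Z\to M$ is $K(A,4)$, where $A=\Gamma\Z[\pi]$. Since $\pi$ is torsion free, $A$ is a free $\Z[\pi]$-module. The cohomology of $M$ with free coefficients vanishes below degree 7. So the $k$-invariant of $B$, and the map $u$, are unique up to contractible choices.

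As in \S\ref{s:mod}, the rest of a model consists of a map $S^4\to M$, a complex plane bundle $\mathcal E$, a spin$^c$ structure and line bundles over $S^4$. The map is null-homotopic, so $p_1(\nu)=0$ and $\mathcal E$ is trivial. Hence there is just one primary invariant. Its group $\Aut$ is generated by twists and by the loops which carry a small unknot around $M$.

Consider the functor $\Pi\mapsto\Omega^{Spin}_j(K(\Gamma\Pi,4),K(\Pi,2))$. The coordinate projections of $\Z[\pi]$ split its value into summands indexed by the finite non-empty subsets of $\pi$. Left translations permute these subsets freely. So the spectral sequence over $M$ is concentrated in $H_0(M;-)$, and $\Omega_8(\wh Z,B)$ is the group of coinvariants of
$$\Omega^{Spin}_8(K(A,4),K)=Q(A)/(\mathrm{r1},\mathrm{r2},\mathrm{r3}).$$
The calculation in \S\ref{s:tw} is local, and shows that twists translate by multiples of $\langle\gamma(1)\rangle$. The other loops fix the class of the unknot and induce right translations on $\Z[\pi]$. Apply Theorem \ref{t:bor}. \qed

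\section{Proofs of lemmas}

\subsection{Lifts and bordism (Lemma \ref{l:lift})}\label{s:lift}

Make $Z\to\wh Z$ a fibration and let $K\to M$ be its pullback. The fibre $F$ is 4-connected, and $\Lambda$ is the space of sections of $K$.

Let $LF\simeq\Omega^\infty(MSpin\wedge F)$ be the homotopy fibre of $\Omega^\infty(MSpin\wedge F_+)\to\Omega^\infty MSpin$ over the unit. The map $F\to\Omega^\infty\Sigma^\infty F$ is 9-connected, and the unit of $MSpin$ is 3-connected. So $F\to LF$ is 8-connected, and the induced map of section spaces over $M^7$ is 1-connected. By (PD), its target is the space of paths from $M$ to zero in $\B(M,K)$.

Consider the map of bordism spectra induced by $(M,K)\to(\wh Z,Z)$. Its cofibre is filtered by the cells of $(\wh Z,M)$, which we may take of dimension at least 4. A cell of dimension $i$ contributes $\Sigma^{i+1}MSpin\wedge F$. Hence the cofibre is 9-connected, and $\B(M,K)\to\B(\wh Z,Z)$ is 2-connected. The induced map of path spaces is therefore 1-connected. Its target is the homotopy fibre in the lemma. \qed

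\subsection{Bordism of Eilenberg--MacLane spaces (Lemma \ref{l:bord})}\label{s:bord}

Special cases appear in \cite{KS91,Kr18,St86}.

\begin{proof}[Proof of (a)]
We may assume that $\Pi$ has finite rank. Stably, $K$ is a wedge of smash powers of $\C P^\infty$, indexed by the non-empty subsets $I$ of a basis. Each has a filtration whose quotients are even suspensions of the cone $C\eta$ on the Hopf map. Recall that $ko\wedge C\eta\simeq ku$ and that $MSpin\to ko$ is 8-connected. So for $j\le8$ the group $\widetilde\Omega_j(K)$ is torsion free, and is zero for odd $j$. The groups of a point vanish for $j=5,6,7$.

The elements (r1), (r2), (r3) are the values of $\chi$ on maps to $K$ from $(S^2)^4$, from $\C P^3\times S^2$ and from the quadric in $\C P^5$, respectively. We show that these maps generate $\widetilde\Omega_8(K)$. Their span is invariant under coordinate projections, so we may treat each $I$ separately.

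The index of the Dirac operator twisted by a product of virtual bundles $L-1$, with each $L$ a line bundle, is an integer. For classes $x,y,t$ of degree 2 this gives
$$x^4\equiv px^2\bmod24,\qquad 2x^3y+3x^2y^2+2xy^3\equiv pxy\bmod12,\qquad xyt(x+y+t)\equiv0\bmod2.$$
In particular, $x^4$ and $x^2y^2$ are even. The solutions of these congruences are spanned by the following vectors.

$\bullet$ $|I|=1$, numbers $(x^4,px^2)$: $(24,0)$ from $(S^2)^4$ and $(2,2)$ from the quadric.

$\bullet$ $|I|=2$, numbers $(x^3y,x^2y^2,xy^3,pxy)$: $(1,0,0,2)$ and $(0,0,1,2)$ from $\C P^3\times S^2$, $(2,2,2,2)$ from the quadric, and $(0,4,0,0)$ from $(S^2)^4$.

$\bullet$ $|I|=3$, numbers $(x^2yt,xy^2t,xyt^2)$: the permutations of $(1,1,0)$, from $\C P^3\times S^2$.

$\bullet$ $|I|=4$: the single number takes the value 1 on $(S^2)^4$.

Larger $I$ do not contribute. Since $\widetilde\Omega_8(K)$ is torsion free, it is detected by these numbers.
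\end{proof}

\begin{proof}[Proof of (b)]
Let $F=K(A,4)$. By the Freudenthal theorem and the EHP sequence, $\pi^s_j(F)=0$ for $j=5,6,7$, and $\pi^s_8(F)$ is the symmetric square $S^2A$. The element $ab$ is represented by $S^4\times S^4$ with the class $a\times1+1\times b$.

The cofibre of the unit of $MSpin$ is 3-connected, and its group $\pi_4\cong\Z$ is detected by $p$. This gives the vanishing statement, and an exact sequence $S^2A\to\widetilde\Omega_8(F)\to A\to0$ whose second map is $(p\cup u)[V]$. The map $\chi$ takes it to the sequence
$$0\to S^2A\to Q(A)\to A\to0,\qquad ab\mapsto([a,b],0),$$
and is the identity on both ends. This sequence is exact, as one checks for cyclic groups and then for direct sums and limits. So $\chi$ is an isomorphism.
\end{proof}

\subsection{Description of models (Lemma \ref{l:mod})}\label{s:mod}

For an embedding with exterior $C$ there is an exact sequence $H_3(M)\to\Z e\to H_2(C)\to H\to0$, where $e$ is the meridian and the first map is intersection with $N$. The group $H_4(M)\cong H^3(M)$ is torsion free. So the embedding is null-homologous exactly when $e$ has infinite order in $\pi_2(B)$. We consider all models with this property.

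\begin{proof}[Proof of (c)]
Choose a splitting $B\simeq\C P^\infty\times P$. Then the model consists of an oriented bundle $\nu$, a spin structure on $TN\oplus\nu$, a map $z\colon N\to P$, and a map $Y_0\colon S\to\C P^\infty$ of degree 1 on the fibres.

Pairs $(\nu,Y_0)$ are classified by a fibration over $BSO_3$ with fibre $\C P^\infty$. Projectivization identifies this fibration with $BU_2=BSpin^c_3$. So such a pair is a complex plane bundle $\mathcal E$, and $Y_0^2=c_1Y_0-c_2$. The spin structure on $TN\oplus\nu$ becomes a spin$^c$ structure on $N$ with determinant $\det\mathcal E$. Its class is determined by $\varkappa:=c_1$, since $H^2(N)$ is torsion free.

Thus the space of models with a splitting fibres over the space of pairs (spin$^c$ structure, $z$). The base is a torsor under $\operatorname{Map}(N,B)$, and this action lifts by addition to $Y$. The fibre is the space of plane bundles with fixed determinant. Hence the components are indexed by $(z,\varkappa,c_2)$, and the fundamental group is generated by twists and $H^1(N;\Pi)$.

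Splittings form a torsor under $\operatorname{Map}(P,\C P^\infty)$, which has $\pi_0=\Hom(H,\Z)$ and $\pi_1=0$. An element $\varphi$ replaces $\varkappa$ by $\varkappa+2\varphi z$. If $\varphi z=0$, then $\varphi$ vanishes on $H'$. The corresponding automorphism of $B$ then fixes $Y$, and gives the loop $\alpha_\varphi$.
\end{proof}

\begin{proof}[Proof of (b)]
The sequence of the pair $(Z,B)$ and the Thom isomorphism give $H_2(Z)=H$, $H_3(Z)=0$ and an exact sequence
$$H_2(N)\to\Gamma\Pi\to H_4(Z)\to H_1\to0.$$
The first map sends $c$ to the class of $S|_c\to B$, which is $\varkappa(c)\gamma(e)+[e,z(c)]$. The cycles over the $J_k$ split the last map. So $H_4(Z)=A$.

Since $H_5(P)=0$, the Hurewicz theorem for $(P,Z)$ gives $\pi_3(Z)=0$ and $\pi_4(Z)=A_0$. As $A=\Gamma H\oplus A_0$, we get $\wh Z\simeq P\times K(A_0,4)$.

By Lemma \ref{l:bord}.a, $\Omega_8(\wh Z,B)$ is the cokernel of $\Omega_8(B)\to\Omega_8(\wh Z)$. The image contains the summand $\Omega_8(P)$ in \eqref{e:prod}. The map $\chi$ identifies the sum of the other two summands with $Q_0$. Now use the description of $\chi\,\Omega_8(B)$ in Lemma \ref{l:bord}.a.
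\end{proof}

\begin{proof}[Proof of (a)]
We have $\Omega_7(\wh Z)=0$, and maps $M\to\wh Z$ over $P$ exist. So by Theorem \ref{t:bor}.a a model is realized exactly when $[S]=0$ in $\Omega_6(B)$. This group is torsion free, so it suffices to consider characteristic numbers. Those which can be non-zero are
$$Y_0^3=\varkappa^2-c_2,\quad p_1Y_0=3\sigma(N)+\varkappa^2-4c_2,\quad Y_0^2\cup\varphi z=\varkappa\cup\varphi z,\quad Y_0\cup\varphi z\cup\psi z=\varphi z\cup\psi z.$$
They vanish exactly when $(z,\varkappa)$ is admissible and $c_2=\sigma(N)$. The components of the space of models were found in the proof of (c).
\end{proof}

\subsection{The action of twists (Lemma \ref{l:act}.a)}\label{s:tw}

The group $SU_2$ is 2-connected. So twists are generated by those supported in $J\times D^{4-j}$ and given by a generator of $\pi_{4-j}(SU_2)$, where $J$ is a point ($j=0$) or a circle $J_k$ ($j=1$). Frame $J_k$ in $N$ so that the spin structure of $J_k\times D^3\times D^3\subset D$ is the bounding one on $J_k$.

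Along such a loop the disc bundle over $N\times I$ differs from $D\times I$ only over $J\times D^{5-j}$. This part is attached to the rest and to $B$ by cells of dimension at least 7. So the map to $\wh Z$ extends over it. Hence the loop acts trivially on $\wh Z$, and adds to every bordism the class $\pm[J\times D',J\times S']$. Here $D'\to S^{5-j}$ is the disc bundle clutched by the generator, and $S'=\partial D'$. To calculate $\chi$ we cap off $J\times S'$ over $B$.

\smallskip
{\it The case $j=1$.} Here $S'=\C P^3$ and we cap off by $D^2\times\C P^3$. The result is an $S^4$-bundle over $S^4$. Its fourth homology has a hyperbolic basis, consisting of the fibre $J_k\times D^3\cup D^2\times S^2$ and of $\C P^2\subset\C P^3$. These map to $a_k$ and $\gamma(e)$, and $p$ takes the values 0 and 2 on them. So $\chi=\pm([\gamma(e),a_k],2a_k)$.

\smallskip
{\it The case $j=0$.} We use the following known decomposition, cf.~\cite{AW}. The space $\Ha P^2$ is the quotient by $SU_2$ of the unit sphere in $\Hom(\C^2,\C^3)$. The maps of rank one give $\C P^2$. By polar decomposition, the complement of $\C P^2$ is the open 3-disc bundle associated with the non-trivial principal bundle $SU_3\to S^5$.

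So $\Ha P^2$ is the union of $D'$ and a tubular neighbourhood of $\C P^2$. The projection to $\C P^2$ takes a fibre of $S'$ to a line, so this neighbourhood is a cap over $B$. The class of $\C P^2$ generates $H_4(\Ha P^2)$, maps to $\gamma(e)$, and has $p=1$. So $\chi=\pm\langle\gamma(e)\rangle$. \qed

\subsection{The action of the other loops (Lemma \ref{l:act}.b)}\label{s:h1}

{\it Choice of a preliminary origin.}
Let $\xi'$ be the model of $(z,\varkappa)$ with $H$ replaced by $H'$. Let $W_0$ be the boundary connected sum of $m$ copies of $S^2\times D^6$ (a ball if $m=0$), and put $M_0:=\partial W_0$. Both manifolds have $H_2=H'$ and $H_3=H_4=0$. Apply Theorem \ref{t:bor} and Lemma \ref{l:amb} to $M_0$. They show that every $t\in T_0(\xi')$ is represented by $W_0$, with $M_0=D\cup C$ for an embedding $N\subset M_0$.

Let $\ell_k(t)$ be the linking number in $M_0$ of $\Sigma_k$ and a parallel copy of it in $N$. The difference of two elements $t',t$ is represented by a closed manifold containing $D\times I$ and two copies of $W_0$. There the integral class $y_k\circ u$ is dual to $\Sigma_k\times I$, capped off in these copies. So its square is $\pm(\ell_k(t')-\ell_k(t))$. Hence adding $\langle a_k\rangle$ changes $\ell_k$ by $\pm1$ and preserves the other $\ell_l$.

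Choose $t$ with all $\ell_k(t)=0$, and denote its image in $T_0(\xi)$ also by $t$. The loops $\alpha_\varphi$ restrict to the identity of $\xi'$. So they act on $A$ as stated, and they fix $t$.

\smallskip
{\it The loop $\tau=\tau_{k,v}$.}
Its monodromy $Z\to Z$ is the identity on $B$. It stretches a smaller disc bundle onto $D$, and maps the remaining collar $S\times I$ to $B$ by $Y+\psi v$. Here $\psi$ is the collapse to $S^2$ of a neighbourhood $S_k\times D^2$. The disc has coordinates $(y,r)$, where $y$ is normal to $\Sigma_k$ in $N$ and $r$ is radial. Direct the loop so that $\psi$ has degree 1 in these coordinates. A cycle containing $a\times D^3$ then gains $y_k(a)$ copies of $S^2\times S^2$, each of class $[e,v]$. So the loop acts on $A$ as stated.

From now on include the collar in $C$. Then $\tau t$ is represented by $W_0$, with $Y+\psi v$ in place of $Y$ on $C$. The difference $\tau t-t$ is represented by
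$$V:=\big((W_0\cup M_0\times I\cup-W_0)-S_k\times D^3\big)\cup X_k\times S^2,$$
where the interior of $S_k\times D^3\subset C\times I$ is removed. Indeed, let $n$ be the coordinate on $I$. The map $\psi$ at $n=0$ and the constant map at $n=1$ extend over the complement of a ball $D^3$ in the space $(n,y,r)$. The extension has degree 1 on $S^2:=-\partial D^3$. On $X_k\times S^2$ we use the sum of $Y$ and the map $S^2\to B$ of class $v$.

The ambient orientation is $(n,y,\Sigma_k,r,\text{fibre of }S)=-D^3\times S_k$. So $X_k\times S^2$ is positively oriented in $V$.

\smallskip
{\it Calculation of $\chi(V)$.}
Surgery on $X_k$ does not change $x_{kj}$ or $n_{kj}$, so assume that $X_k\to K(\Pi',2)$ is 3-connected. The manifold $V$ bounds $W_0\times I\cup X_k\times D^3$. In degrees 4 and 5 this 9-manifold has the homology and cohomology of $(X_k,S_k)$. So duality gives an exact sequence
$$0\to H_2(X_k)\to H_4(V)\to H^2(X_k)\to0.$$
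Thus $H_4(V)\cong H^4(V)$ is free of rank $2m+2$, and $H^4(V;A)=\Hom(H_4(V),A)$. Define the following cycles.

$\bullet$ $F_j$ is the product with $S^2$ of a sphere in $X_k$ of class $e_j$.

$\bullet$ $F_j^*$ is $(Y_j\cap[X_k])\times\mathrm{pt}$, prolonged by a cylinder to $M_0\times1$ and capped off there by a chain. For $j\ge1$ we cap it off in $D|_{\Sigma_k}$.

We have $F_i\cdot F_j=0$ and $F_i\cdot F_j^*=\delta_{ij}$. Up to sign, $F_i^*\cdot F_j^*$ is the linking number of $Y_i\cap[S_k]$ with $Y_j\cap[S_k]$ shifted in the direction $y$. In $D|_{\Sigma_k}$ the cycle $Y_j\cap[S_k]$ is homologous to $\Sigma_k$ for $j=0$, and to zero otherwise. Since $\ell_k(t)=0$, all these linking numbers vanish. So $F_j,F_j^*$ form a hyperbolic basis, and $p$ is even on it.

The cycle $F_j$ maps to $[e_j,v]$ and has $p=0$. For $j\ge1$ the cycle $F_j^*$ maps to $x_{kj}$ and has $p=n_{kj}$. Let $b_k\in A$ be the image of $F_0^*$, and write $p(F_0^*)=2q_k$. Both $b_k$ and $q_k$ are independent of $v$. Using (r2) to remove the term $(0,2q_k[e,v])$, we obtain
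\begin{equation}\label{e:tr}
\tau t-t=c_{k,v}-([d_k,[e,v]],0),\qquad\text{where}\quad d_k:=x_{k0}-b_k+q_k\gamma(e).
\end{equation}

{\it Correction of the origin.}
The component $\overline b_k\in H_1$ of $b_k$ is the intersection of $N$ with the chain capping off $r_k:=Y_0\cap[S_k]$. Hence $y_k(b_k)=\pm\ell_k(t)=0$. Also $r_k-\overline b_k\times S^2$ lies in the kernel of $H_3(S)\to H_3(C)$, on which the intersection form of $S$ vanishes. This form is skew-symmetric, and
$$r_k\cdot r_l=(\varkappa y_ky_l)[N],\qquad(a\times S^2)\cdot r_l=y_l(a),\qquad(a\times S^2)\cdot(a'\times S^2)=0.$$
Therefore $y_l(b_k)-y_k(b_l)=(\varkappa y_ky_l)[N]$. The elements $x_{k0}$ satisfy the same equations. So $y_k(d_k)=0$ and $y_k(d_l)=y_l(d_k)$. Put
$$g:=\sum_k[a_k,d_k]-\sum_{k<l}y_k(d_l)[a_k,a_l].$$
Then $(g,0)\in Q_0$, and expanding gives $\tau_{k,v}g-g=[d_k,[e,v]]$. The element $g$ comes from $\xi'$, so it is fixed by every $\alpha_\varphi$. All loops act affinely, with linear parts induced by their action on $A$. By \eqref{e:tr}, the point $t+(g,0)$ is the required origin. \qed

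\section{Proof of the Ambient Surgery Lemma \ref{l:amb}}

Let $n:=\dim\overline N\in\{4,5\}$.

\subsection{Reduction to handles of index at most 3}

A $w$-structure on $TX\oplus\nu$ is a lift of $X\to\overline N$ to a fibration with fibre $BSpin$. By surgery below the middle dimension we make $X\to\overline N$ an $(n-2)$-connected map. Then $X$ is $(n-3)$-connected relative to its end $\overline N$.

Since $n-3=\dim X-4$, by (W) the cobordism $X$ is built on that end from handles of index at least $n-2$. Dually, it is built on $s^{-1}\overline N$ from handles of index at most 3. We realize these one at a time, in order of increasing index.

Suppose that $s$ is already split along an intermediate level $N'$ of $X$, with exterior $C$. Let $j\le3$ be the index of the next handle.

\subsection{The map $C\to B$ is $j$-connected}

The spaces $C,\overline M,Z,B$ are connected and have the same fundamental group $\pi$. Use coefficients in $\Z[\pi]$, twisted on $\overline N$ by the orientation of $\nu$. The Thom isomorphism gives an exact sequence
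$$H_{i-2}(\overline N,N')\to H_i(B,C)\to H_i(Z,\overline M).$$
The last group vanishes for $i\le3$. The first vanishes for $i\le2$, because $N'$ has degree 1 modulo 2 over each component of $\overline N$.

If $j=3$, the remaining part $X'$ of $X$ consists of 3-handles on $N'$, or dually of $(n-2)$-handles on $\overline N$. So $N'\to X'$ is 2-connected and $\overline N\to X'$ is 1-connected. Since $X'$ retracts to $\overline N$, the map $N'\to\overline N$ is bijective on components and on their fundamental groups. Hence the first group vanishes also for $i=3$.

The relative Hurewicz theorem now gives the assertion.

\subsection{Realization of one handle}

The pullback of $D$ to the handle is $D^j\times D^{n+1-j}\times D^3$. Attach it to $\overline M\times I$ along the corresponding part of the tubular neighbourhood of $N'\times1$. This attaches a $j$-handle to $\overline M\times I$. The map to $Z$ and the $w$-structure extend over it, using the given data on $X$. At the new end the exterior is
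$$C_1=C\cup D^j\times D^{n+1-j}\times S^2.$$

The disc $D^j\times0\times\mathrm{pt}\subset C_1$ maps to $B$ and has boundary in $C$. It meets the belt sphere of the new handle transversally in one point. Since $C\to B$ is $j$-connected, we can complete it by a disc in $C$ to a sphere $S^j$ which is null-homotopic in $B$. As $2j<n+3$, we may take this sphere embedded in the interior of $C_1$. It still meets the belt sphere once.

Since $BSpin$ is 3-connected, the null-homotopy lifts to $B\times_{BO[2]}BO$. This stably trivializes the normal bundle of $S^j$, whose rank exceeds $j$. So $S^j$ has a framing along which we can attach a $(j+1)$-handle, extending both the map to $B$ and the $w$-structure.

The two handles cancel. Hence the resulting cobordism is diffeomorphic to $\overline M\times I$, relative to $\overline M\times0\cup\partial\overline M\times I$. Its map to $Z$ is thus a homotopy of $s$, split along the trace of the given handle of $X$.

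The cylinder deformation retracts to $\overline M\times0\cup\partial\overline M\times I$. So its map to $P$ and its $w$-structure are homotopic to the product ones, relative to this subspace. Therefore the structure induced on the trace by the homotopy of $s$ is the given one. This completes the induction. \qed

\end{document}
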